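# Scrolls over surfaces and the adjunction map in $\mathbb P^{2n}$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

In this paper we bound, for every $n\ge 8$, the degree of the smooth $n$-folds in $\mathbb P^{2n}$ whose adjunction map degenerates. The bound follows from an estimate for double points which holds in any codimension:

**Theorem 0.1.** *For every $n\ge 8$ there are constants $\varepsilon>0$ and $d_0$ with the following property. Let $X\subset\mathbb P^N$ be a smooth complex $n$-fold of degree $d>d_0$ such that $K_X+(n-1)H$ is not big. Then a general projection of $X$ to $\mathbb P^{2n}$ has at least $\varepsilon d^2$ double points.*

**Corollary 0.2.** *Let $n\ge 8$.*

*(i) The smooth $n$-dimensional scrolls over surfaces in $\mathbb P^{2n}$ form finitely many families.*

*(ii) If $X\subset\mathbb P^{2n}$ is a smooth $n$-fold of degree $d>d_0$, then $|K_X+(n-1)H|$ defines a morphism with $n$-dimensional image.*

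A well-known conjecture predicts that the smooth $n$-folds in $\mathbb P^N$, $N\le 2n$, which are not of general type have bounded degree. It is a theorem of Ellingsrud and Peskine for surfaces in $\mathbb P^4$ [EP], of Braun, Ottaviani, Schneider and Schreyer for threefolds in $\mathbb P^5$ [BOSS], and of Schneider for $N\le 2n-2$ [Sc]. Ionescu and Toma [IT] treated several special classes, among them Fano manifolds in $\mathbb P^{2n}$, and Fano fibrations over curves and scrolls over surfaces in $\mathbb P^{2n-1}$. Further results under additional hypotheses are in [Sa], [AT] and [Io].

Corollary 0.2 proves the conjecture, for $n\geq 8$, for all varieties which are exceptional at the first step of adjunction theory. The bound must depend on $n$, as Mukai's scrolls of degree $n^2$ over K3 surfaces show (see [Fj]). We do not prove the full conjecture, and for $3\le n\le 7$ our argument leaves open the scrolls over surfaces of general type (Remark 4.6).

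The essential case is a scroll over a surface $B$. Its double point formula contains the term $K_B^2-c_2(B)$, which can have order $d^2$ even if the sectional genus has smaller order. We show that in this situation $B$ lies on an algebraic fourfold to which the family of fibres extends. The fibres are disjoint, and this forces a certain linear system on the fourfold to have large degree. An inequality of Hodge index type then makes $K_B^2-c_2(B)$ too small for the double point formula.

In Section 1 we count polynomials by their order of vanishing along a subvariety. Section 2 contains the inequality of Hodge index type, and Section 3 deals with the sectional genus. In Section 4 we study scrolls and finish the proof.

**Notations 0.3.** We work over $\mathbb C$. For a smooth $n$-fold $X\subset\mathbb P^N$ we write

- $H$ for the hyperplane class and $d=H^n$ for the degree,
- $\pi$ for the sectional genus,
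- $f:X\to\mathbb P^{2n}$ for a general projection, which is an immersion, and $N_f$ for its normal bundle,
- $\delta$ for the number of double points of $f$, so that $2\delta=d^2-c_n(N_f)$ [Fu, 9.3].

We may always take $N=2n+1$. If $X\subset\mathbb P^{2n}$, then $\delta=0$. A scroll is a projective bundle with linearly embedded fibres. For positivity and volumes we refer to [La]. We often use Siu's criterion: if $D,D'$ are nef on an $n$-fold and $D^n>nD^{n-1}D'$, then $D-D'$ is big.

## 1. Counting polynomials along a subvariety

In this section we give a quantitative form of the algebraicity argument of Hartshorne [Ha] and Bost [Bo].

Let $Y$ be a smooth projective $n$-fold, $H$ a very ample divisor, and
$$\varphi=(X_0:\dots:X_{n+m}):Y\to\mathbb P^{n+m}$$
a morphism given by sections of $H$ which is birational onto its image $\bar Y$. We assume that $\varphi$ is an immersion outside a subset of codimension $2$, and that its normal bundle extends to a vector bundle $N$ on $Y$. We identify $H$ with $\{X_0=0\}$ and put $x_i=X_i/X_0$. Let $\alpha$ be the least degree of a hypersurface containing $\bar Y$. For a divisor $D$ set
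$$\mu(D,N)=\limsup_{k\to\infty}\frac{(n+m)!}{k^{n+m}}\sum_{t\ge0}h^0\big(S^tN^\vee(kD)\big).$$

We need two facts.

(a) Suppose that an irreducible projective variety of codimension $m$ lies on no hypersurface of degree less than $\alpha$. Then a nonzero polynomial of degree $\le k$ vanishes along it to order at most $mk/\alpha$. This follows from the inclusion $I^{(mt)}\subset I^t$ of [ELS].

(b) Suppose that $\sum_{|I|=t} f_I\,(dx)^I$, with all $f_I\in H^0(\mathcal O_Y(D))$, lies in $S^tN^\vee$ at the general point. Then it is a global section of $S^tN^\vee(D+2tH)$, because $N^\vee$ is a subbundle of $\varphi^*\Omega^1$ in codimension one.

**Lemma 1.1.** *Let $L$ be an effective divisor and $z\in H^0(\mathcal O_Y(L))$ a rational function. The least degree $e$ of a nonzero polynomial $P(x,Z)$ with $P(x,z)=0$ on $Y$ satisfies*
$$e\le (m+1)(n+m+1)\,\mu\big(3(H+L),N\big).$$

*Proof.* Filter the polynomials $F(x,Z)$ of degree $\le k$ by their order along the graph of $z$. Refine this filtration by the degree $u$ of the leading form in $dZ$. If the order is $t+u$, then the coefficient of $(dZ)^u$ lies generically in $S^tN^\vee$. By (b) it is a section of $S^tN^\vee(3k(H+L))$, and this embeds the corresponding graded piece. By (a), applied to the graph, $u\le (m+1)k/e$. Hence
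$$\binom{k+n+m+1}{n+m+1}\le\Big(1+\frac{(m+1)k}{e}\Big)\sum_t h^0\big(S^tN^\vee(3k(H+L))\big).$$
Let $k\to\infty$. ∎

Now let $z_1,\dots,z_l\in H^0(\mathcal O_Y(L))$ satisfy equations $P_j(x,z_j)=0$ of minimal degree, all of degree at most $e<\alpha$. Then $P_j$ involves $Z$, and $\partial_ZP_j(x,z_j)\neq0$ by minimality. By the implicit function theorem, $z_j$ extends to a holomorphic solution $\tilde z_j$ of $P_j=0$ on a small ball $\Omega\subset\mathbb C^{n+m}$ around a general point of $\bar Y$.

**Lemma 1.2.** *There is a constant $c$, depending only on $n,m,e,l$, such that:*

*(i) A nonzero function on $\Omega$ which is a polynomial of degree $\le k$ in $x,\tilde z$ vanishes along $\bar Y$ to order at most $ck/\alpha$.*

*(ii) The polynomials of degree $\le k$ in $\tilde z_1,\dots,\tilde z_l$ span a space of dimension at most*
$$\sum_t h^0\Big(S^tN^\vee\big(kL+\lceil ck/\alpha\rceil(H+L)\big)\Big).$$

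*Proof.* (i) Let $F$ be the function, and let $g(x)$ be the product of the leading coefficients of the $P_j$. Then $g^kF$ is integral over $\mathbb C[x]$, and its conjugates grow at most like $|x|^{O(k)}$. The field $\mathbb C(x,\tilde z)$ has degree at most $e^l$ over $\mathbb C(x)$. So the norm of $g^kF$ is a nonzero polynomial of degree $O(k)$. By the characteristic equation, the norm is a holomorphic multiple of $F$ on $\Omega$. Apply (a).

(ii) By induction on $|I|\geq1$,
$$\partial^I\tilde z_j=Q_{I,j}(x,\tilde z_j)/(\partial_ZP_j)^{2|I|-1},\qquad \deg Q_{I,j}\le 2e|I|.$$
The zero divisor of $\partial_ZP_j$ on $Y$ is contained in a member $G_j$ of $|e(H+L)|$. Put $G=2e(H+L)+2\sum G_j$. Then $\partial^I\tilde z_j|_Y\in H^0(L+|I|G)$ for all $I$.

Let $F$ be a polynomial of degree $\le k$ in $\tilde z$ which has order $t$ along $\bar Y$. By the Leibniz rule and (b), its leading form is a section of $S^tN^\vee(kL+t(G+2H))$. Filter by $t$, use (i), and enlarge $c$. ∎

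## 2. An inequality of Hodge index type

In this section we estimate $\mu$ for $n=m=2$. We combine Demailly's Morse inequality [De1] with Yau's theorem [Ya]. The idea of prescribing the volume form in order to make a pointwise inequality global is taken from [De2], [Po] and [LX].

**Proposition 2.1.** *Let $A$ and $D$ be ample divisors on a smooth projective surface $B$. Let $N$ be a rank-2 bundle such that $N'=N(-A)$ is globally generated and $c_2(N')>0$. Then*
$$\mu(D,N)\le \frac{2\,(D^2)^2}{c_2(N')}.$$

*Proof.* *Step 1.* Choose a Kähler form $\omega\in c_1(D)$ and a hermitian metric on $N$. For $\xi\in N_p$ consider the $(1,1)$-form $\Theta(\xi)=\langle\frac{i}{2\pi}\Theta_N\xi,\xi\rangle$. Let $d\xi$ be the Lebesgue measure on $N_p$ for which the unit ball has volume $1/2$. We claim that
$$\mu(D,N)\le\int_B\Psi,\qquad \Psi=12\int_{\{\xi\,:\,\omega>\Theta(\xi)\}}\big(\omega-\Theta(\xi)\big)^2\,d\xi.\tag{1}$$

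Take an integer $T$ with $TA-D$ ample. Then $S^tN^\vee(kD)$ has no sections for $t>Tk$. So $\mu(D,N)$ is the volume of $\mathcal O(T)\otimes\mathcal O(D)$ on the projective completion $\mathbb P(N^\vee\oplus\mathcal O)$ of $N$.

Give $\mathcal O(T)$ the weight $T\log(1+|v|^2)$, $v\in N$. The curvature of our line bundle is then the sum of the vertical form $T\omega_{FS}$ and the horizontal form $\omega-\Theta(\xi)$, where $\xi=\sqrt T\,v/\sqrt{1+|v|^2}$. Under this substitution $(T\omega_{FS})^2$ becomes $2\,d\xi$. By [De1], the volume is at most the integral of the fourth power of the curvature over the set where the curvature is positive. This gives (1).

*Step 2.* Fix a Kähler form $\omega_A\in c_1(A)$. We use metrics on $N=N'(A)$ for which $N'$ is a metric quotient of a trivial bundle. Then $\Theta(\xi)\ge|\xi|^2\omega_A$. The domain of integration in (1) therefore has measure at most $\omega^2/2\omega_A^2$, and
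$$\Psi\le 6\,(\omega^2)^2/\omega_A^2.\tag{2}$$

Three general sections generate $N'$ outside a finite set $Z$, and span a line at the points of $Z$. Their relation defines a map $g:B\setminus Z\to\mathbb P^2$ with $N'=g^*T_{\mathbb P^2}(-1)$. A general fibre of $g$ is the zero set of a general section of $N'$. Hence $J=g^*\omega_{FS}^2$ has total mass $c_2(N')$.

Complete the three sections to a generating system, and multiply the additional sections by a parameter which tends to $0$. Outside $Z$ the quotient metrics converge smoothly to the pullback of the standard metric on $T_{\mathbb P^2}(-1)$. By (2) and dominated convergence, (1) and (2) also hold for this limit metric.

Consider a point where $J>0$. For the limit metric we have $\Theta(\xi)\ge\frac{i}{2\pi}\ell_\xi\wedge\bar\ell_\xi$, where $\xi\mapsto\ell_\xi$ is a conjugate linear isometry onto the cotangent space with the metric $g^*\omega_{FS}$. Put $\tau=|\ell_\xi|^2_\omega$. The form $\omega-\frac{i}{2\pi}\ell_\xi\wedge\bar\ell_\xi$ is positive exactly for $\tau<1$, and its square is $(1-\tau)\omega^2$. The image of $d\xi$ under $\tau$ is $(\omega^2/J)\,\tau\,d\tau$. Since $\int_0^1(1-\tau)\tau\,d\tau=1/6$, we get
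$$\Psi\le 2\,(\omega^2)^2/J.\tag{3}$$

*Step 3.* Let $0\le\chi\le1$ be a nonzero smooth function which vanishes near $Z$, and put $\varrho=\chi J+\eta\,\omega_A^2$ with $\eta>0$. By Yau's theorem we can choose $\omega$ with $\omega^2=(D^2)\,\varrho/\int\varrho$. Let $\eta\to0$, using (2) for domination and (3) for the pointwise limit. We obtain
$$\mu(D,N)\le 2\,(D^2)^2\int\chi^2J\Big/\Big(\int\chi J\Big)^2.$$
Finally let $\chi$ increase to $1$ on $B\setminus Z$. ∎

## 3. The sectional genus

In this section we begin the proof of Theorem 0.1, which is by contradiction. Fix $n\geq3$. A *bad sequence* is a sequence of smooth $n$-folds $X\subset\mathbb P^{2n+1}$, not of general type, with $d\to\infty$ and $\delta=o(d^2)$. The symbols $O$ and $o$ and the word "bounded" refer to such a sequence, whose index we suppress.

As in [EP], a large sectional genus will force $X$ to be a divisor on a variety of bounded degree.

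**Proposition 3.1.** *In a bad sequence $\pi=o(d^2)$.*

*Proof.* The divisor $M=K_X+(n+2)H$ is very ample. The double point divisor $dH-M$ is base point free by a theorem of Mumford [BM]. So
$$\theta=MH^{n-1}/d^2=(2\pi-2+3d)/d^2\le1.$$
Suppose that $\theta$ stays away from $0$ on a subsequence.

Choose general coordinates, with $f=(X_0:\dots:X_{2n})$. We apply Section 1 to $\varphi=(X_0:\dots:X_{n+1})$, so that $m=1$, $N=\mathcal O(M)$ and $\alpha=d$. The divisor $6kH-tM$ has no sections if $t>6k/(\theta d)$, and it has at most $h^0(6kH)$ sections otherwise. Hence $\mu(6H,N)\le (n+1)6^{n+1}/\theta$.

By Lemma 1.1, the functions $z_j=X_j/X_0$, $j\le 2n$, satisfy equations of bounded degree. Their extensions $\tilde z_j$ parametrize an open piece of an irreducible $(n+1)$-fold $W\subset\mathbb P^{2n}$. This variety contains $f(X)$ and is smooth at the general point of $f(X)$. Let $s=\deg W$.

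*A lower bound for $s$.* Blow up $X$ so that the tangent spaces of $W$ extend to a subbundle $T_W\subset f^*T_{\mathbb P^{2n}}$. Its quotient $N_W$ has rank $n-1$, and $N_W(-H)$ is globally generated. The kernel of $N_f\to N_W$ is a line bundle of class $M-c_1(N_W(-H))$. Therefore
$$d^2-2\delta=c_n(N_f)\le M\cdot c_{n-1}(N_W).$$

Let $Z\in|M|$ be general, and intersect $f(Z)\times W$ with the diagonal of $\mathbb P^{2n}$. The intersection number $s\,MH^{n-1}$ is a sum of terms, one for each component of the normal cone. All terms are nonnegative because $T_{\mathbb P^{2n}}$ is globally generated [Fu, 12.2]. One component is the birational image of $T_W|_Z$, and its term is $M\cdot c_{n-1}(N_W)$. It follows that
$$s\ge (1-o(1))/\theta.\tag{4}$$

*An upper bound for $s$.* Lemma 1.2 (ii) gives $s\le(1+o(1))\,\mu(H,N)$. Since $h^0(kH-tM)$ decreases with $t$, upper Riemann sums yield
$$\mu(H,N)\le(n+1)\int_0^\infty p(u)\,du,\qquad p(u)=\tfrac1d\operatorname{vol}\big(H-\tfrac ud M\big).$$
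For a big class $D$ one has $\operatorname{vol}(D)\le (DH^{n-1})^n/d^{\,n-1}$, by Fujita approximation and the Hodge inequalities. Thus $p(u)\le\max(0,1-\theta u)^n$, and
$$s\le(1+o(1))\Big(\frac1\theta-(n+1)\int_0^1\big[(1-\theta u)^n-p(u)\big]\,du\Big).$$

By (4) the last integral tends to $0$. For $0\le u\le 1$ the class $H-uM/d$ is nef, so the integrand is a nonnegative polynomial of degree at most $n$ on $[0,1]$. Hence all its coefficients tend to $0$. In particular $\theta^n-M^n/d^{\,n+1}\to0$.

But $K_X=M-(n+2)H$ is not big. Siu's criterion gives
$$M^n\le n(n+2)\,M^{n-1}H\le n(n+2)\,d^{\,n}.$$
So $\theta\to0$, a contradiction. ∎

## 4. Scrolls over a surface

In this section we consider a bad sequence of scrolls $X=\mathbb P(E)\to B$, where $B$ is a smooth surface and $E$ has rank $r=n-1$. Let $V$ be the space of linear forms on $\mathbb P^{2n+1}$, so $\dim V=2r+4$. We have an exact sequence
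$$0\to\mathcal S\to V\otimes\mathcal O_B\to E\to0,\qquad \operatorname{rk}\mathcal S=r+4.$$
Put
$$A=c_1(E),\qquad a=A^2,\qquad K=K_B,\qquad \sigma=K^2-c_2(B).$$
Then $d=a-c_2(E)=c_2(\mathcal S)$ and $2\pi-2=(K+A)A$. Since $X$ is embedded, we have:

$(*)$ *For every subscheme $\zeta\subset B$ of length 2 the map $V\to E\otimes\mathcal O_\zeta$ is onto. Its kernel therefore has dimension 4.*

In particular $p\mapsto\mathcal S_p$ embeds $B$ in a Grassmannian, and $A$ is very ample. Moreover, every nonzero tangent vector of $B$ at $p$, viewed in $\operatorname{Hom}(\mathcal S_p,E_p)$, is a surjective map.

**Lemma 4.1.** $\ \binom{r+3}{4}\sigma\ge d^2-o(d^2)$.

*Proof.* The Euler sequences give
$$c(N_f)=(1+K+\sigma)\big((1+H)^{r+3}+A(1+H)^{r+2}+c_2(\mathcal S)(1+H)^{r+1}\big).$$
The classes $H^{r-1},H^r,H^{r+1}$ push forward to $1,A,d$. With $\beta=\binom{r+3}3+\binom{r+2}3$ we find
$$d^2-2\delta=\tbinom{r+3}{4}\sigma+\beta\,KA+\tbinom{r+2}{2}a+(r^2+3r+3)\,d.$$
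The two middle terms add up to at most $\beta(2\pi-2)$. Apply Proposition 3.1. ∎

**Lemma 4.2.** *Let $\mathcal S'\subset\mathcal S$ be a saturated subsheaf of rank $q\ge5$, and put $L=-c_1(\mathcal S')$. Then $L$ is effective and nef, and $\sigma\le6(L^2)^2$.*

*Proof.* The Plücker coordinates of $\mathcal S'\subset V\otimes\mathcal O_B$ are sections of $L$ with a finite base locus $Z$. So $L$ is effective and nef. By $(*)$ these sections separate points and tangent vectors of $B\setminus Z$.

On the blow-up of $B\times B$ along the diagonal, with exceptional divisor $\Delta$, consider the class $L_1+L_2-\Delta$. It is generated by global sections over $(B\setminus Z)^2$. On the fibre $\operatorname{Bl}_zB$ of either projection over $z\in Z$ it restricts to $L$ minus the exceptional curve. This is nef, because $z$ is a base point of a system without fixed components. Hence $L_1+L_2-\Delta$ is nef, and
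$$0\le(L_1+L_2-\Delta)^4=6(L^2)^2-24L^2-8KL-\sigma.$$
A general member of our system is irreducible, so $(K+L)L\ge-2$. Since $L^2\ge 1$, we get $KL+3L^2\ge0$. ∎

**Proposition 4.3.** *We have $a=O(d)$. Moreover, there is a subsheaf $\mathcal S'$ as in Lemma 4.2 with*
$$LA\le a\qquad\text{and}\qquad \binom r2\,\frac{L^2}{(q-4)^2}\le d.$$

*Proof.* Consider the Harder–Narasimhan filtration of $\mathcal S$ with respect to $A$. Write its slopes, repeated according to the ranks, as $-y_i\sqrt a$. Then
$$0\le y_1\le\dots\le y_{r+4},\qquad \sum y_i=\sqrt a.$$
Each factor $\mathcal G$ satisfies Bogomolov's inequality $2\operatorname{ch}_2(\mathcal G)\le c_1(\mathcal G)^2/\operatorname{rk}\mathcal G$ [HL, 3.4.1]. With the Hodge index theorem this gives $a-2d=2\operatorname{ch}_2(\mathcal S)\le\sum y_i^2$, that is,
$$d\ge\sum_{i<j}y_iy_j.\tag{5}$$
Put $s_q=y_1+\dots+y_q$. If the filtration has a member of rank $q\geq5$, with determinant $-L$, then $LA=s_q\sqrt a\le a$ and $L^2\le s_q^2$.

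If the last factor has rank at least 2, then $y_{r+4}\le\sqrt a/2$, and (5) gives $a\le4d$. Otherwise there is a member of rank $r+3$. For this member $d=O(L^2)$, by Lemmas 4.1 and 4.2. Now
$$d\ge y_{r+4}\,s_{r+3}\ge\sqrt{aL^2}/(r+4),$$
and again $a=O(d)$.

Choose $\mathcal S'$ among the members of rank $q\ge5$ so that $\lambda=\sqrt{L^2}/(q-4)$ is minimal. Then $s_j\ge(j-4)\lambda$ whenever $j$ is the rank of a member. By linear interpolation this holds for all $j$. In particular $\sqrt a\ge r\lambda$, so the sequence
$$w=\big(0,0,0,0,\underbrace{\lambda,\dots,\lambda}_{r-1},\ \sqrt a-(r-1)\lambda\big)$$
is nondecreasing. Its partial sums are at most those of $y$, and the total sums agree. Abel summation gives $\sum(w_i-y_i)(w_i+y_i)\ge0$. Hence by (5)
$$d\ge\sum_{i<j}w_iw_j\ge\binom r2\lambda^2.\qquad∎$$

We fix this subsheaf $\mathcal S'$. Next we extend the family of flags $\mathcal S'_p\subset\mathcal S_p\subset V$ to four dimensions.

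Let $\varphi:B\to\mathbb P^4$ be a general projection of the Plücker embedding. It is an immersion. If $N$ is its normal bundle, then $N'=N(-A)$ is globally generated, and $R=c_1(N')=K+3A$ is nef. Propositions 3.1 and 4.3 give
$$RA=o(d^2),\qquad c_2(N')=\sigma+4KA+6a=\sigma+o(d^2).\tag{6}$$

An equation of minimal degree $\alpha$ for $\varphi(B)$ yields a nonzero map $N'\to\mathcal O((\alpha-1)A)$. Its image $\mathcal I_Z(G)$, with $Z$ finite, is globally generated. So $Z$ has length at most $G^2$, and
$$c_2(N')=G(R-G)+\operatorname{length}Z\le GR\le(\alpha-1)RA.$$
By (6) and Lemma 4.1 we conclude that $\alpha\to\infty$.

Consider two sets of rational functions on $B$: the Plücker coordinates of $\mathcal S$ divided by $X_0$, and the Plücker coordinates of $\mathcal S'$ divided by a nonzero one among them. Their poles are bounded by members of $|A|$ and $|L|$ respectively. The numbers $A^2$, $AL$ and $L^2$ are $O(d)$. So Lemma 1.1 and Proposition 2.1 show that all these functions satisfy equations of bounded degree. We extend them, as in Section 1, to a ball $\Omega\subset\mathbb C^4$ around $\varphi(p)$, where $p\in B$ is general.

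By Lemma 1.2 (i), for large $d$ every relation of degree at most 2 between these functions and the $x_i$ remains valid on $\Omega$. This applies to the Plücker relations and to the incidence relations. We thus obtain a holomorphic family of flags
$$S'(x)\subset S(x)\subset V,\qquad x\in\Omega.$$
It also applies to the linear relations which express the $x_i$ in the Plücker coordinates of $\mathcal S$. So the derivative
$$\psi_p:\mathbb C^4\to\operatorname{Hom}(\mathcal S_p,E_p)$$
of $S(x)$ at $\varphi(p)$ is injective. Its image contains $T_pB$. Since $\partial_i\tilde z_j=-\partial_iP_j/\partial_ZP_j$, the map $\psi_p$ is given by rational functions of bounded degree in the Plücker coordinates of $p$.

**Lemma 4.4.** *For large $d$ and general $p$, the map $\psi_p(v):\mathcal S_p\to E_p$ is surjective for every $v\ne0$.*

*Proof.* Suppose that this fails on a subsequence. Over an open subset of $B$, the pairs $(p,[v])\in B\times\mathbb P^3$ with $\psi_p(v)$ not surjective are defined by forms of bounded bidegree, and they dominate $B$. Cut this set with a general linear subspace of $\mathbb P^3$ of suitable dimension, so that some component is a surface dominating $B$. Let $h$ be the hyperplane class of $\mathbb P^3$ and put $\Lambda=A+h$. By Bézout's theorem, $\Lambda^2=O(a)$ on the closure of this surface. In particular its degree $b$ over $B$ is bounded.

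Let $\mathcal F_1\subset\mathcal F_2\subset\operatorname{End}V$ be the preimages of $\mathbb C\psi_p(v)$ and $\operatorname{im}\psi_p$ under the map $\operatorname{End}V\to\operatorname{Hom}(\mathcal S_p,E_p)$. They define rational maps from our surface to two fixed Grassmannians, again by forms of bounded bidegree. On a suitable resolution $B'$ they become subbundles of $\operatorname{End}V\otimes\mathcal O_{B'}$. We omit pullbacks to $B'$ from the notation.

The classes $D_i=-c_1(\mathcal F_i)$ are nef, $0\le c_2(\mathcal F_i)\le D_i^2$, and $C\Lambda-D_i$ is effective for a bounded $C$. By Siu's criterion, $C'A-\Lambda$ is big for a bounded $C'$. Hence
$$D_iD_j=O(a),\qquad D_iA=O(a),\qquad D_iR=O(RA).$$
By (6), the rank-3 bundle $\mathcal F=\mathcal F_2/\mathcal F_1$ therefore satisfies $c_2(\mathcal F)=o(d^2)$ and $Kc_1(\mathcal F)=o(d^2)$.

By continuity, at every point of $B'$ the image of $\mathcal F_2$ in $\operatorname{Hom}(\mathcal S,E)$ contains $T_B$, and the image of $\mathcal F_1$ is a line of maps which are not surjective. By $(*)$ this line does not lie in $T_B$. So the pullback of $T_B$ is a subbundle of $\mathcal F$, with a line bundle as quotient. It follows that
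$$0=c_2(\mathcal F/T_B)=c_2(\mathcal F)+Kc_1(\mathcal F)+b\,\sigma.$$
Thus $\sigma=o(d^2)$, which contradicts Lemma 4.1. ∎

**Proposition 4.5.** $\ \binom r2^2\sigma\le 2d^2+o(d^2)$.

*Proof.* Let $W$ be the Zariski closure, in Plücker space, of the image of $x\mapsto S'(x)$. Near $\varphi(p)$ write $S'(x)$ as the graph of a matrix $\Phi(x)$ over $\mathcal S'_p$. The normalized Plücker coordinates are then the minors of $\Phi$.

For $v\ne0$, the composition of $\partial_v\Phi:\mathcal S'_p\to V/\mathcal S'_p$ with the projection to $E_p$ is the restriction of $\psi_p(v)$. By Lemma 4.4 the kernel of $\psi_p(v)$ has dimension 4. Hence
$$\operatorname{rk}\partial_v\Phi\ge q-4\ge1\qquad\text{for all }v\neq0.$$
So $\Phi$ is an immersion at $\varphi(p)$. As its entries are algebraic functions, $\dim W=4$.

The minors of size $q-4$ vanish to order at least $q-4$ at $\varphi(p)$, and their terms of degree $q-4$ have no common zero in $\mathbb P^3$. Four general linear combinations of them therefore define a finite map germ $(\mathbb C^4,\varphi(p))\to(\mathbb C^4,0)$ of degree $(q-4)^4$. A general fibre of this germ consists of isolated points of a linear section of $W$. Thus
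$$\deg W\ge(q-4)^4.$$

On the other hand, Lemma 1.2 (ii), applied to the Plücker coordinates of $\mathcal S'$ alone, bounds the Hilbert function of $W$. Put $j=\lfloor\alpha/c\rfloor$, so that $j\to\infty$, and let $k$ run through the multiples of $j$. With Proposition 2.1 we obtain
$$\deg W\le j^{-4}\mu\big(jL+A+L,\,N\big)\le\frac{2\,(L^2+o(d))^2}{c_2(N')}.$$
Hence $c_2(N')\le 2\big(L^2/(q-4)^2\big)^2+o(d^2)$. Now use (6) and Proposition 4.3. ∎

*Proof of Theorem 0.1 and Corollary 0.2.* By adjunction theory [BS, Chapters 7, 9 and 11], one of the following holds for a smooth $X\subset \mathbb P^N$ of dimension $n\geq 3$:

1. $K_X+(n-1)H$ is base point free and big.
2. For some $b\in\{n-1,n,n+1\}$, the divisor $D=K_X+bH$ is pulled back from a point or a curve.
3. $X$ is a scroll over a smooth surface.

In cases 2 and 3, $X$ is not of general type. If Theorem 0.1 were false, there would thus be a bad sequence belonging entirely to one of these two cases.

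In case 2 we have $c_1(N_f)=(2n+1-b)H+D$ with $D^2=0$. Since $N_f$ is globally generated,
$$d^2-2\delta=c_n(N_f)\le c_1(N_f)^n=O(d+\pi).$$
This contradicts Proposition 3.1.

In case 3, Lemma 4.1 and Proposition 4.5 give
$$\binom r2^2\le2\binom{r+3}4,\qquad\text{that is,}\qquad r^3-6r^2-4r-3\le0.$$
This is false for $r=n-1\ge7$, and the theorem is proved.

For $X\subset\mathbb P^{2n}$ we have $\delta=0$. So $d>d_0$ forces case 1. Smooth subvarieties of bounded degree form finitely many families, and the corollary follows. ∎

**Remark 4.6.** The assumption $n\ge8$ is used only in the last inequality. A surface which is not of general type has $K^2-c_2\le6$, so Lemma 4.1 already excludes it as the base in a bad sequence. For $3\le n\le7$, Theorem 0.1 therefore holds with the possible exception of scrolls over surfaces of general type.
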